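\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft
\title{A solvable metal/insulator transition at $B=0$ in two dimensions
without spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We show that interactions alone can give a disordered two-dimensional
electron system a metallic ground state in zero magnetic field. We
construct a lattice Hamiltonian for spin-$1/2$ electrons which is real
and invariant under all spin rotations, and prove that its lowest
sector is unitarily equivalent to the Anderson model with spin-orbit
hopping. No symmetry is broken and no large number of valleys is needed.
The system inherits a {\em continuous metal/insulator transition}, with
single-parameter scaling, an exponent $\nu\approx2.7$, and a universal
critical conductance. Its carriers are spinless Kramers doublets, a
property which weak local time-reversal-invariant perturbations cannot
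remove. With screened repulsion added, the renormalization-group flow in
the metal stays at weak disorder on all scales, and the conductivity
grows as $(e^2/2\pi h)\ln(1/T)$. The model is artificial and is not
proposed as a description of silicon.
\end{abstract}
\pacs{PACS numbers: 71.30.+h, 71.10.Hf, and 73.20.Fz}
\narrowtext

Whether interacting electrons in a disordered plane can be metallic at
zero temperature has been debated for over thirty years. For independent
electrons with time-reversal and spin-rotation symmetry (the orthogonal
class), scaling theory gives localization at any disorder \cite{aalr}. A
proof of pure point spectrum for the standard lattice model has recently
been announced \cite{openai}. Spin-orbit scattering leads to the
symplectic class, which does have a metal \cite{hln}. In 1994 Kravchenko
{\em et al.}\ \cite{krav} studied clean silicon inversion layers, where
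spin-orbit coupling is weak. On cooling, the resistivity $\rho$ fell
steeply for densities $n_s$ above a critical value $n_{cr}$ and rose
below it, and it scaled with one parameter on both sides. They suggested
a metal/insulator (M/I) transition caused by a collective electron state,
and noted that data at finite size and temperature could not establish
it. Similar behavior has since been seen in many materials \cite{review},
but its interpretation remains disputed \cite{dassarma}.

Theory has had difficulty in reaching $T=0$. In a disordered Fermi liquid
spin fluctuations reduce $\rho$, but their amplitude diverges at a finite
length, where the renormalization group (RG) breaks down \cite{fink}.
Punnoose and Finkel'stein \cite{pf} found a critical point at two loops
for infinitely many valleys. Its position is not controlled by a small
parameter, and the divergence returns for a finite number of valleys.
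Controlled conducting fixed points are known for many flavors tuned to a
magnetic critical point \cite{nbr}, for many flavors of Dirac fermions
\cite{ggr}, and for arrays of 23-channel wires \cite{pmn}. Interactions
can also generate spin-orbit coupling by breaking the spin symmetry
\cite{wz}. We know of no controlled example of an isotropic metal at
finite density which keeps both symmetries and needs neither tuning nor a
large number of flavors.

Here we give such an example, together with a Hamiltonian whose M/I
transition can be identified exactly. The electron splits into a gapped
part carrying the spin and a mobile part carrying the charge, and {\em the
mobile part is symplectic although the electron is orthogonal}. The tools
are borrowed. Fractionalization by a $Z_2$ gauge field, and solvable metals
based on it, are described in Refs.~\cite{sf,nms}; such a system with
localized carriers is studied in Ref.~\cite{pg}. Decorating the gauge
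strings so that their ends carry spin, or form Kramers doublets, is due to
Refs.~\cite{yfq,bdm}. For the neutral fermions of spin liquids it is
familiar that time reversal can act in a new way \cite{wen}. Our
contribution is to use this effect to defeat the localization of charge.

We take an $L\times L$ square lattice with open boundaries. Each cell $i$
has seven spin-degenerate orbitals, holding $N_i$ electrons with total spin
${\bf S}_i$. Let ${\cal C}$ be complex conjugation in the occupation-number
basis. Time reversal is ${\cal C}$ followed by a spin rotation, so a real,
spin-invariant Hamiltonian has all the symmetries of the orthogonal class.

We label some of the many-electron states of a cell by auxiliary variables.
The first are two spinless fermion modes $f_{i1},f_{i2}$ with total
occupation $n_i$; we call their index pseudospin. In addition, each link
ending at $i$ supplies a half-link with five bosonic states. One is empty
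($m=0$). The other four are occupied ($m=1$) and form the product of a spin
doublet and a pseudospin doublet. Let ${\cal A}_i$ be the space of states
for which
\begin{equation}
n_i+\sum_{\text{half-links at }i}m\quad\text{is even.}
\label{even}
\end{equation}
Spin rotations act on the spin doublets only. Let $\Theta$ be complex
conjugation followed by the matrix $i\tau_y$ on every pseudospin doublet,
including that of $f$. Then $\Theta$ commutes with $S^z$ and $S^\pm$, and
$\Theta^2=(-1)^{n_i+\sum m}=1$ on ${\cal A}_i$.

There is an isometry $I_i$ of ${\cal A}_i$ into the electron Fock space of
the cell such that
\begin{equation}
N_iI_i=I_i(4+n_i),\qquad {\bf S}_iI_i=I_i{\bf S}_i,\qquad
{\cal C}I_i=I_i\Theta .
\label{embed}
\end{equation}
To construct it we count multiplets. States with $k$ occupied half-links
form ${4\choose k}2^k$ copies of the product of $k$ spins $1/2$. For $n_i=0$
or 2, ${\cal A}_i$ therefore contains 57, 72, and 16 multiplets with
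$S=0,1,2$. For $n_i=1$ it contains 144 and 64 multiplets with $S=1/2,3/2$.
Boundary cells contain fewer. Seven orbitals with $N$ electrons have
\[
{7\choose N/2+S}{7\choose N/2-S}-{7\choose N/2+S+1}{7\choose N/2-S-1}
\]
multiplets of spin $S$. This gives 196, 210, 35 for $N=4$; 490, 224 for
$N=5$; and 490, 588, 140 for $N=6$, which is enough in every case. Since
$\Theta^2={\cal C}^2=1$, the highest-weight states of given charge and spin
have orthonormal bases fixed by $\Theta$ and by ${\cal C}$, respectively. We
map the first basis into the second and extend the map with $S^-$.

Call a cell good if its state lies in the range of $I_i$. The map preserves
fermion parity. An even operator $O$ on the spaces ${\cal A}_i$ of a few
cells thus defines a polynomial $\hat O=IOI^\dagger$ in the electron
operators of those cells, where $I$ is the product of their $I_i$. This
polynomial vanishes unless all these cells are good. By Eq.~(\ref{embed}),
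it is real and spin invariant if $O$ commutes with $\Theta$ and the spin.

On a link $\ell=\langle ij\rangle$, let $|0\rangle$ be the state with both
halves empty. Let $|1\rangle$ be the state with both halves occupied, in a
singlet of spin and a singlet of pseudospin. Both states are spin invariant
and fixed by $\Theta$. Put
\[
P_\ell=|0\rangle\langle0|+|1\rangle\langle1|,\quad
X_\ell=|0\rangle\langle0|-|1\rangle\langle1|,\quad
Z_\ell=|0\rangle\langle1|+|1\rangle\langle0| .
\]
For links $\ell$ and plaquettes $p$ define
\begin{equation}
h_\ell=Z_\ell\,(f_i^\dagger R_{ij}f_j+\text{H.c.}),\qquad
F_p=\prod_{\ell\in p}Z_\ell ,
\end{equation}
where $R_{ij}$ are arbitrary SU(2) matrices acting on pseudospin. These
operators preserve condition (\ref{even}). They commute with $\Theta$
because $\tau_yR^*\tau_y=R$. With $\delta N_i=N_i-4$, our electron
Hamiltonian is
\begin{eqnarray}
H&=&\sum_i(\epsilon_i-\mu)\,\delta N_i
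+\frac12\sum_{ij}U_{ij}\,\delta N_i\,\delta N_j-V\sum_\ell\hat h_\ell
\nonumber\\
&&+K\sum_p(1-\hat F_p)+J\sum_\ell(1-\hat P_\ell),
\label{H}
\end{eqnarray}
with $V,K,J>0$. The $\epsilon_i$ are independent and uniform in
$[-W/2,W/2]$. The interaction $U_{ij}$ is arbitrary as long as
$\sum_j|U_{ij}|$ is bounded, which allows a Coulomb interaction screened by a
gate. All other terms act within one plaquette. $H$ is real, spin invariant,
and charge conserving. If $R_{ij}$ depends only on the direction of the link,
the only randomness is a scalar potential.

We shall compare $H$ with
\begin{equation}
H_u=\sum_i(\epsilon_i-\mu)n_i+\frac12\sum_{ij}U_{ij}n_in_j
-V\sum_\ell u_\ell\,(f_i^\dagger R_{ij}f_j+\text{H.c.}),
\label{Hu}
\end{equation}
where $u_\ell=\pm1$. A plaquette carries a flux if the product of its four
$u_\ell$ is $-1$, and $q$ denotes the number of fluxes. For $u\equiv1$ we
write $H_1$. This is the Anderson model with spin-orbit hopping, pseudospin
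playing the role of spin and $\Theta$ that of time reversal.

The operators $\hat P_\ell$ and $\hat F_p$ commute with each other and with
$H$. Call a link intact if $\hat P_\ell=1$ and broken otherwise. Put
\[
D=\max_i|\epsilon_i-\mu|+10\max_i\sum_j|U_{ij}|,\qquad J_0=11D+18V+2K .
\]
The first two results hold for every realization of the disorder.

{\em (I) On the states with all links intact, $H$ is unitarily equivalent to
the direct sum, over flux patterns, of the operators $H_u+2Kq$ at even
fermion number. The equivalence takes $\delta N_i$ to $n_i$ and ${\cal C}$ to
$\Theta$. A state with $b$ broken links lies at least $b(J-J_0)$ above the
ground state.}

If all links are intact, all cells are good and each link is a qubit.
Condition (\ref{even}) becomes the Gauss law
$G_i\equiv(-1)^{n_i}\prod_{\ell\ni i}X_\ell=1$. The product of all $G_i$ is
the fermion parity, which must therefore be even. For an even Fock state
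$\psi$, and the link state $|u\rangle$ with $Z_\ell=u_\ell$, set
\begin{equation}
\Phi_u\psi=2^{(L^2-1)/2}\prod_i\frac{1+G_i}{2}\;\psi\otimes|u\rangle .
\end{equation}
A product of distinct $G_i$ changes $u$ unless it contains none or all of
them, so $\Phi_u$ is an isometry. Two configurations with the same fluxes
are related by such a product, so one $u$ for each flux pattern exhausts the
space. The operators $n_i$, $h_\ell$, $F_p$, and $\Theta$ commute with all
$G_i$, and $\Theta$ fixes $|u\rangle$. This proves the equivalence.

Now fix a set of $b\geq1$ broken links, the cells which are not good, and the
charges of those cells. There are at most $b$ such cells, since each breaks
at least two links. The hopping vanishes on a broken link, and a plaquette
containing one costs $K$. Dropping the constraint (\ref{even}) can only lower
the lowest energy. That energy is then attained with definite $u_\ell$ on the
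intact links and a fermion state of definite particle number.

We turn this state into an intact trial state, which saves $bJ$. Set
$u_\ell=1$ on the broken links and $n_i=0$ in the cells which were not good.
Changing one $\delta N_i$ by a unit costs at most $D$, and
$|\delta N_i|\leq10$, so the cells cost at most $10Db$. Each hopping term has
norm $2V$, so restoring them costs at most $2Vb$. At most $2b$ plaquettes are
affected, and each costs at most $K$ more. If the fermion number is odd, we
apply the unitary operator $f_{i1}+f_{i1}^\dagger$ in one cell, at a cost of
at most $D+16V$. The total is at most $bJ_0$, which completes the proof.

Intact states are spin singlets with an even number of electrons. For $J>J_0$
the system thus has a spin gap and a one-electron gap, whatever its size. The
fluxes need more care, because two distant fluxes are joined by a long string
of reversed hopping amplitudes.

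{\em (II) Let $J>J_0$. If $K>V(2\ln L+8)$, the ground state of $H$ is free of
flux and is that of $H_1$. For any $K\geq16V$ and any $L$, the ground state has
$q/L^2\leq\exp(4-K/4V)$.}

We use a twisted trial state, as in Ref.~\cite{lsm}. Let $E_u$ be the lowest
energy of $H_u$ at even fermion number. Choose real phases $A_{ij}=-A_{ji}$
whose circulation is $\pm\pi$ around each flux and zero around every other
plaquette. Multiplying the hopping in $H_u$ by $e^{iA_{ij}}$, or by
$e^{-iA_{ij}}$, gives an operator gauge equivalent to $H_1$. Averaging these
two operators in the ground state of $H_u$ gives
\begin{equation}
E_1\leq E_u+2V\sum_\ell(1-\cos A_\ell)\leq E_u+V\sum_\ell A_\ell^2 .
\end{equation}
For one flux, take $A_\ell$ to be half the signed angle which $\ell$ subtends
at the center of the plaquette. At most $16k-4$ links lie at distance $k-1/2$
from the center in the maximum norm, and each subtends at most $1/(k-1/2)$.
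Hence
\[
\sum_\ell A_\ell^2\leq\frac14\sum_{k=1}^{L}\frac{16k-4}{(k-1/2)^2}
\leq4\ln L+16 .
\]
For $q$ fluxes, add these fields with independent random signs. The cross
terms average to zero, so some choice of signs gives
\begin{equation}
E_1\leq E_u+qV(4\ln L+16).
\label{log}
\end{equation}
Comparison with the cost $2Kq$ proves the first claim.

For the second, cut the lattice into boxes of side at most
$d=\lfloor e^{K/4V-4}\rfloor$. This removes at most $2L^2/d$ hopping terms and
changes each of $E_1$ and $E_u$ by at most $4VL^2/d$. The argument for
Eq.~(\ref{log}), applied box by box, gives $E_1\leq E_u+Kq+8VL^2/d$. In the
ground state $E_u+2Kq\leq E_1$. Therefore $q/L^2\leq8V/(Kd)\leq e^{4-K/4V}$.

The first condition in (II) is mild: $K=41V$ suffices for $L=10^7$. If the $J$
and $K$ terms are imposed as local constraints, as in the Hubbard model with
infinite repulsion, the equivalence with $H_1$ is exact for all $L$. Since
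$\delta N_i$ goes into $n_i$, the current $i[H,\sum_i{\bf r}_i\,\delta N_i]$
goes into the current of $H_1$. {\em The two systems have the same Kubo
conductivity at every frequency.}

The transition can now be read off from published results for $H_1$ at $U=0$.
(The restriction to even fermion number is then harmless, because all levels
are Kramers degenerate.) With independent $R_{ij}$ distributed uniformly over
SU(2), $H_1$ is the model of Asada, Slevin, and Ohtsuki \cite{aso}. They found
numerically a line of continuous M/I transitions in the plane of $\mu$ and $W$,
passing through $\mu=V$, $W=(5.952\pm0.002)V$. Their data collapse onto one
metallic and one insulating branch as functions of the sample width divided by
a single length $\xi$. Crossing the line by changing the density gives
\begin{equation}
\xi\propto|n_s-n_{cr}|^{-\nu},\qquad\nu=2.73\pm0.02 .
\label{nu}
\end{equation}
With $R=e^{i\theta\tau_y}$ on horizontal links and $e^{-i\theta\tau_x}$ on
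vertical ones, $H_1$ is the Ando model \cite{ando}. There $\nu=2.80\pm0.04$,
and the critical conductance of a square is $1.42\,e^2/h$ \cite{ms}. The
critical conductance distribution depends on the geometry but is the same in
the two models \cite{em}.

By (I) and (II), the electrons described by Eq.~(\ref{H}) have the same
transition. A coupling of $\delta N_i$ to phonons also passes through the
equivalence in (I) unchanged. If it limits coherence to a length proportional
to $T^{-r/2}$, the usual scaling hypothesis gives $\rho=\rho(T/T_0)$ with
$T_0\propto|n_s-n_{cr}|^{2\nu/r}$. This is the form reported in
Ref.~\cite{krav}.

An exact equivalence would mean little if it required fine tuning. Symplectic
behavior can be hidden even in a real one-particle Hamiltonian by imposing an
extra symmetry \cite{jms}, but generic disorder then restores the orthogonal
class. That cannot happen here. Write $\Phi$ for $\Phi_u$ at $u\equiv1$.

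{\em (III) Let $O$ be any electron operator on a rectangle $\Omega$ with sides
shorter than $L$, which conserves charge and is invariant under time reversal.
Then $\Phi^\dagger O\Phi$ is a number-conserving polynomial in the operators
$f_i,f_i^\dagger$ with $i\in\Omega$, and it commutes with $\Theta$.}

Time reversal acts as ${\cal C}$ on spin singlets, so both symmetries follow
from (I). It remains to prove locality. Restricted to intact states, $O$ acts
on the fermions in $\Omega$ and on the qubits of the links touching $\Omega$,
and it commutes with all $G_i$. Expand it in products of fermion operators,
$Z$'s, and $X$'s. Each product separately commutes with all $G_i$. It connects
two flux-free states only if its $X$'s occupy an even number of links of every
plaquette. These links are then the boundary of a set of cells. The complement
of $\Omega$ is connected and contains none of these links, so the set can be
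chosen inside $\Omega$. By the Gauss law, the $X$'s can be replaced by
$\prod(-1)^{n_i}$ over this set. What remains acts through $\Phi$ with
$Z_\ell=1$ and involves only fermions in $\Omega$.

In the constrained limit, (III) accounts for a local perturbation completely.
At large finite $K$ and $J$, virtual excitations give corrections in powers of
$1/K$ and $1/J$, and each order is again a sum of operators of this kind. Any
weak symmetric perturbation, random or not, thus leaves one species of fermion
in the symplectic class with short-range interactions. No spin fluctuations
are available to it.

We now show that the metal survives these interactions. At weak disorder we
use the one-loop RG equations of Burmistrov, Gornyi, and Mirlin, which hold for
arbitrary interaction amplitudes [Eqs.~(23), (24), and (26) of Ref.~\cite{bgm}
with no triplet modes]. Let $t=2e^2/(\pi h\sigma)$, where $\sigma$ is the
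conductivity, and $y=\ln(L/l)$, where $l$ is the mean free path. Let
$a=-\gamma_s$ and $c=\gamma_c$ be the amplitudes in the density and Cooper
channels, both positive for repulsion. Then
\begin{eqnarray}
dt/dy&=&-t^2\left[\case{1}{2}-\varphi(a)+c\right],\nonumber\\
da/dy&=&\case{1}{2}\,t\,(1-a)(2c+4c^2-a),\label{rg}\\
dc/dy&=&-2c^2+\case{1}{2}\,t\left[(1+c)a+2c^2-4c^3\right].\nonumber
\end{eqnarray}
Here $\varphi(a)=1+(1/a-1)\ln(1-a)$ increases from 0 to 1 on $[0,1]$. Screened
interactions have $a<1$. The possibility of a metal in this class is known
\cite{hln,bgm}. We need to know that it has an open basin in which the
equations never lose their validity.

{\em (IV) If initially $0\leq a_0<1$, $0\leq c_0\leq1/8$, and
$0<t_0\leq(1-a_0)^3/20$, then $t\leq1/20$ for all $y\geq0$. As $y\to\infty$,
$a\to0$, $c\to0$, and $yt\to2$.}

While $t\leq1/20$, the flow cannot leave the box $0\leq a<1$, $0\leq c\leq1/8$.
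Indeed, $da/dy\geq0$ at $a=0$, the plane $a=1$ is invariant, and $dc/dy\geq0$
at $c=0$. At $c=1/8$ we have $dc/dy\leq-1/32+37t/64<0$. Inside the box
$2c+4c^2\leq5/16$.

Put $ds=t\,dy$. For $a\geq1/2$,
\[
\frac{d}{ds}\ln\frac{a}{1-a}=\frac{2c+4c^2-a}{2a}\leq-\frac{3}{16},\qquad
-\frac58\leq\frac{d\ln t}{ds}\leq\frac12 .
\]
Thus $t\,[a/(1-a)]^3$ decreases, which keeps $t$ below $1/20$. Moreover $a$
reaches $1/2$ at finite $s$, and so at finite $y$, and cannot cross this value
upward. For $a\leq1/2$ we have $\varphi\leq1-\ln2<0.31$, so
$-\frac58t^2\leq dt/dy\leq-0.19\,t^2$. Hence $t\to0$ and $s\to\infty$. The
inequality $dc/dy\leq-2c^2+t$ now gives $c\to0$, and then
$da/ds\leq c+2c^2-a/4$ gives $a\to0$. It follows that $d(1/t)/dy\to1/2$, as
claimed.

Higher loops add terms $O(t)$ to $d\ln t/ds$ and terms $O(t)(a+c)$ to $da/ds$
and $dc/ds$. Charge conservation preserves the factor $1-a$ \cite{bgm}. The
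inequalities above leave room for such terms. The conclusion therefore holds
for small enough $t_0$, under the usual assumption that the loop coefficients
are bounded in the box.

Take the Ando form of $R_{ij}$ with generic $\theta$, a weak potential, and a
small on-site repulsion. Then $a_0$ and $c_0$ are small and positive, and the
system lies in the interior of the region in (IV). By (III), it stays there
under every sufficiently weak symmetric perturbation. It is thus a {\em stable
metallic phase}, with
\begin{equation}
\sigma\simeq\frac{e^2}{\pi h}\ln\frac{L}{l}\quad(T=0),\qquad
\sigma\simeq\frac{e^2}{2\pi h}\ln\frac1T\quad(L=\infty).
\end{equation}
The second form uses a thermal cutoff length proportional to $T^{-1/2}$, up to
logarithms. Since strong disorder gives an insulator \cite{fa}, a transition
must persist in the perturbed system.

These conclusions have different standing. Statements (I)--(III) are exact, and
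(IV) is an exact property of Eqs.~(\ref{rg}). The metal and the critical point
of $H_1$ rest on the cited perturbation theory and numerical work, not on a
mathematical proof. Equation (\ref{nu}) refers to $U=0$; residual interactions
may change the critical exponents. At fixed finite $K$ an infinite sample may
contain fluxes, with the exponentially small density allowed by (II). They only
replace some $R_{ij}$ by $-R_{ij}$ and so preserve the symmetry class. Like
other RG treatments, ours omits nonperturbative effects of rare regions
\cite{msb}. It also requires screening, since at $a=1$ and small $c$ the first
of Eqs.~(\ref{rg}) changes sign.

The physical cause of the metal is the pair of doublets carried by the links.
An electron has $\Theta^2=+1$, so time-reversed paths interfere constructively
and localize it. A carrier is the end of a string of occupied links. The string
takes up its spin and leaves it with $\Theta^2=-1$, which reverses the
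interference. The first effect removes the fluctuations that cause the runaway
flow of the Fermi liquid, and the second removes weak localization. Both follow
from the many-electron ground state, in keeping with the general idea of
Ref.~\cite{krav} that a collective state protects the metal.

We do not claim that this mechanism operates in silicon. Our metal shows weak
antilocalization and is unaffected by a weak Zeeman field, because of its spin
gap. The silicon metal shows ordinary weak localization and is suppressed by a
parallel field \cite{review,simonian}. What the model settles, to the standard
stated above, is the question of principle raised by those experiments: a
two-dimensional system of interacting electrons with time-reversal and full
spin-rotation symmetry can have a metallic ground state and a true M/I
transition at $B=0$.

\end{document}
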